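\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\def\Om{\mathbb O}\def\Km{\mathbb K}\def\Fm{\mathbb F}
\def\Qm{\mathbb Q}\def\Zm{\mathbb Z}\def\Nm{\mathbb N}
\def\OC{\mathcal O}\def\FC{\mathcal F}\def\GC{\mathcal G}\def\KC{\mathcal K}
\def\LC{\mathcal L}\def\PC{\mathcal P}\def\SC{\mathcal S}\def\TC{\mathcal T}
\def\lf{\mathfrak l}\def\eps{\varepsilon}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\ch}{ch}
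\def\rem{\medskip\noindent\textit{Remark:} }

\title[Integral monodromy and stratification filtrations]{Integral monodromy and stratification filtrations of some simple Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura varieties, nearby cycles, monodromy modulo $l$, perverse sheaves, Whittaker models}

\begin{document}

\begin{abstract}
Boyer proved that the stratification filtrations of the $\overline\Qm_l$-nearby cycles of a Harris--Taylor Shimura variety are the kernel and image filtrations of the monodromy. We determine what becomes of this theorem integrally and modulo $l$, for every $l\neq p$, every level and every inertial type. It always holds on the Whittaker summand, and we find the exact range in which it holds on the whole sheaf. We show that inertia invariants commute with reduction modulo $l$. We compute the order of nilpotency of the monodromy modulo $l$ and, for $l>2$, all its Jordan blocks.
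\end{abstract}

\maketitle

\section*{Introduction}

Let $l\neq p$ be primes. Let $X$ be one of the simple unitary Shimura varieties of \cite{HT}, of dimension $d-1$, with Drinfeld level $m\geq1$ at a place with completion $F/\Qm_p$ and residue field $\Fm_q$. Boyer described its $\overline\Qm_l$-nearby cycles in \cite{B1}. In \cite{B2} he attached to the Newton stratification two filtrations $\Fil_!^\bullet$ and $\Fil_*^\bullet$, which exist integrally, and proved that over $\overline\Qm_l$ they are given by the kernels and the images of the powers of the monodromy. Their integral graded pieces are studied, for $l>2$, in \cite{B4}.

Whether inertia still detects these filtrations modulo $l$ is not a question about the perverse sheaf alone. The curves $xy=\varpi^n$ all have the same nearby cycles, and their monodromy vanishes modulo $l$ when $l\mid n$. To our knowledge the integral action of inertia has been described
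\begin{itemize}
\item for semistable reduction, after Rapoport and Zink, cf.\ \cite{Il,B7}, and at pro-$p$ Iwahori level by reduction to that case \cite{B6};
\item on the summand attached to a character of $F^\times$, when the order of $q$ modulo $l$ exceeds $d$ \cite[\S4]{B5};
\item on the supercuspidal part of the Lubin--Tate tower \cite{Dat}, which is the case $d=g$ below.
\end{itemize}

We treat the general case. The integral nearby cycles split according to the irreducible representations $\tau$ of the prime-to-$l$ inertia group. To $\tau$ are attached, cf.\ \S\ref{s-inertia}, a torsion free perverse sheaf $\Psi$, an automorphism $T$ generating the remaining action of inertia, an integer $g$ and a power $Q$ of $q$. For trivial $\tau$ one has $g=1$ and $Q=q$. Let $a_k$ be the largest power of $l$ dividing $Q^k-1$, and put
$$s=\lfloor d/g\rfloor,\qquad P_k=\prod_{i=1}^k(T^{a_i}-1),\qquad n_k=a_1+\dots+a_k,$$
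$$e=\min\{k\geq2:\ l\mid 1+Q+\dots+Q^{k-1}\}.$$
The theorem of \cite{B2} says that $P_k$ induces a monomorphism
$$\Var_k:\Psi/\Fil_!^{kg}\longrightarrow\Fil_*^{-kg}$$
which becomes an isomorphism after inverting $l$. Write a bar for reduction to the residue field of the coefficients, and $\bar N$ for $T-1$ acting on $\bar\Psi$. Then $\Var_k$ is an isomorphism if and only if
$$\overline{\Fil_!^{kg}}=\ker\bar N^{n_k}\qquad\text{and}\qquad\overline{\Fil_*^{-kg}}=\im\bar N^{n_k}.$$

\begin{thA}
Let $l\neq p$, $d$ and $\tau$ be arbitrary.
\begin{enumerate}[(i)]
\item The cokernel of $T-1$ on $\Psi$ is torsion free. Thus $\ker\bar N$ is the reduction of $\ker(T-1)$.
\item Every $\Var_k$ is an isomorphism on the Whittaker summand $\eps\Psi$, cut out by a non-degenerate character of the upper unipotent subgroup of $GL_d(\OC_F/\varpi^m)$.
\item The map $\Var_k$ is an isomorphism on the whole sheaf, at every level, if and only if $k<e$ or $k\geq s$. If $e\leq k<s$ and $m$ is large, $\overline{\Fil_!^{kg}}$ is not the kernel of any power of $\bar N$.
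\item For $m$ large, the order of nilpotency of $\bar N$ is exactly $n_s$.
\end{enumerate}
\end{thA}

When the two filtrations differ, the kernel filtration can still be computed. By (i), $\ker\bar N$ is a successive extension of the reductions $\bar\PC_1,\dots,\bar\PC_s$ of Harris--Taylor perverse sheaves. On the stratum of height $tg$, the stalk $\bar L_t$ of $\bar\PC_t$ is, up to multiplicity and unramified twists, the reduction of a generalized Steinberg representation of $GL_{tg}(F)$. The $i$-th graded piece of the filtration $\ker\bar N\cap\im\bar N^{i-1}$ counts the Jordan blocks of size $i$. Let $\SC_{t,i}$ and $Z_{t,i}$ be the $i$-th graded pieces of the induced filtrations of $\bar\PC_t$ and $\bar L_t$.

\begin{thB}
Suppose $l>2$. Then $\SC_{t,i}$ is an intermediate extension from the stratum of height $tg$. An irreducible subquotient of $\bar L_t$ whose cuspidal support lies on $GL_{\lambda_1g}\times\dots\times GL_{\lambda_rg}$ occurs in $Z_{t,i}$ only for $i=n_{\lambda_1}+\dots+n_{\lambda_r}$.
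\end{thB}

The restriction $l>2$ in Theorem B comes from \cite{B4}, and we do not remove it.

These statements are local on $X$, so we are free to increase $d$, and every $l$ becomes non-banal for large $d$. Congruences with cuspidal representations then force the monodromy to be as large as possible, and the conclusion descends to smaller $d$. This is carried out in \S\ref{s-whittaker} for the Whittaker summand. In \S\ref{s-whole} we pass to the whole sheaf by means of derivatives.

The idea of restricting the nearby cycles to a component of the special fibre, and of combining this with derivatives, is Boyer's \cite{B3,B4}. Corollary \ref{tilting} is an analogue of the tilting property of Whittaker averaged central sheaves \cite{AB,Ta}. The perfect complexes of \S\ref{s-division} come from a free action as in \cite{DL}, and Lemma \ref{vectors} is a variant of an argument of Rodier \cite{Ro}.

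\tableofcontents

\section{Nearby cycles of simple Shimura varieties}

Throughout, $\Om$ is the ring of integers of a finite extension $\Km$ of $\Qm_l$, with uniformizer $\lf$ and residue field $\Fm$. We enlarge it when necessary. Perverse sheaves are taken for the usual $t$-structure. \emph{Free} means torsion free, and a subobject is \emph{saturated} if the quotient is free. We write $\OC=\OC_F$ and $G_d=GL_d(F)$. We denote by $K_m$ the principal congruence subgroup of level $m$, by $U$ the upper unipotent subgroup, and by $V_h$ the span of the first $h$ standard basis vectors $b_1,\dots,b_h$.

\subsection{Geometric recollections}\label{s-geometry}

We refer to \cite[II--IV]{HT}. For each $d$ fix a Harris--Taylor tower $(X_{d,m})_m$ at a place with completion $F$, over the ring of integers of the completed maximal unramified extension of $F$. For $d=1$ take the Lubin--Tate extensions. Let $\mathrm{pr}$ be the finite projection to level $0$.

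Let $\phi$ be the universal Drinfeld structure, with source $(\OC/\varpi^m)^d$. At a point $y$ of the special fibre its kernel $V(y)$ is a direct summand, whose rank is the \emph{height} of $y$. The Newton stratum $X^{=h}$ of height $h$ is non-empty, of pure dimension $d-h$, and affine \cite{Ito}. Put
$$X_V=\{y:V(y)\supset V\},\qquad X_V^\circ=\{y:V(y)=V\}.$$
For a primitive vector $v$, the equation $\phi(v)=0$ defines a Cartier divisor of $X_{d,m}$ supported in the special fibre. In the limit over $m$, $V$ becomes a subspace of $F^d$, and we write $R_V$ for the unipotent radical of its stabilizer. An element of determinant $1$ which preserves $V$ and is trivial on $F^d/V$ acts trivially on the reduced scheme $X_V$.

Let $Y_{h,m}$ be the spectrum of Drinfeld's deformation ring of height $h$ and level $m$, and let $x$ be its closed point. It is regular, with parameters $\phi(b_1),\dots,\phi(b_h)$ \cite[4.3]{Dr}. The notations $Y_V$ and $Y_V^\circ$ are as above. Let $D_h$ be the division algebra of invariant $1/h$, $\Pi$ a uniformizer of $D_h$, and $\Gamma_h=\OC_{D_h}^\times$. The group $\Gamma_h\times GL_h(\OC)$ acts on $Y_{h,m}$. We let $G_h$ act on the tower by correcting each element with the appropriate power of $\Pi$.

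Let $y$ be a closed point of height $h$. A basis of $V(y)$ and a trivialization of the connected part of the Barsotti--Tate module at $y$ define a regular morphism
$$\kappa_y:\operatorname{Spec}\widehat\OC_{X,y}\longrightarrow Y_{h,m},$$
which is an isomorphism if $h=d$ \cite[III.4.1]{HT}. It classifies the connected part with its level structure, so it is compatible with the strata and with all group actions.

The Igusa tower attaches to a representation $M$ of $\Gamma_h$ a local system $\LC_M$ on each $X_V^\circ$ of height $h$. On $X_V^\circ$, a cohomology sheaf of the nearby cycles is $\LC_M$, where $M$ is its stalk \cite[IV.2.2]{HT}. Local systems are tacitly shifted so as to be perverse.

We also use Laumon's theorem \cite{La}: for an immersion $j$ of varieties over $\overline\Fm_p$, the complexes $j_!\FC$ and $Rj_*\FC$ have the same class in the Grothendieck group. The case of $\Fm$-coefficients follows from that of $\Km$ by Brauer lifting.

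\subsection{Recollections on representations of $GL_d(F)$}\label{s-reps}

Fix a character $\psi$ of $F$, trivial on $\OC$ but not on $\varpi^{-1}\OC$. Its values are adjoined to the coefficients whenever we take coinvariants. Let $U^h\subset U$ consist of the matrices whose off-diagonal entries lie in the first $h$ rows, and put $\psi_h(u)=\psi(u_{12}+\dots+u_{h,h+1})$. For a smooth representation $\pi$ of $G_d$ let
$$\pi[h]=\pi_{U^h,\psi_h}\quad(0\leq h<d),\qquad\pi^{(h)}=\pi_{U^h,\psi_{h-1}}\quad(1\leq h\leq d),\qquad\pi^{(0)}=\pi.$$
The $\pi^{(h)}$ are the derivatives of $\pi$. For $\mu\in\Nm^r$ we write $\pi^{(\mu)}$ for the iterated derivative. The following facts are in \cite{BZ} and \cite[III.1]{V1}.
\begin{itemize}
\item These functors are exact, and $\pi[h]=0$ if and only if $\pi^{(i)}=0$ for all $i>h$.
\item (Leibniz rule.) If $M$ is a representation of $G_h\times G_{d-h}$, the $k$-th derivative of its parabolic induction is a successive extension of the inductions of its derivatives of order $(i,k-i)$.
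\item For a lattice in a representation of finite length and $|\mu|=d$, the dimension of $\pi^{(\mu)}$ is preserved by reduction.
\end{itemize}

Let $\pi$ be an irreducible cuspidal $\overline\Qm_l$-representation of $G_n$. We disregard unramified twists of the factors of an induced representation, since they affect neither the dimensions of $K_m$-invariants nor those of iterated derivatives. The non-zero derivatives of $\St_t=\St_t(\pi)$ are the $\St_{t-i}$, in order $in$. Those of $\Speh_t$ are $\Speh_t$ and, in order $n$, $\Speh_{t-1}$ \cite{Z}. There are irreducible representations $LT_\pi(t,r)$ for $0\leq r<t$, taken to be zero for other $r$, such that
$$[\St_{t-r}\times\Speh_r]=[LT_\pi(t,r)]+[LT_\pi(t,r-1)].$$
Induction on $r$ gives $[LT_\pi(t,r)^{(in)}]=[\St_{t-i-r}\times\Speh_r]$ for $i\geq1$. Hence
\begin{equation}\label{primitive}
\sum_r(-1)^r[LT_\pi(t,r)^{(h)}]=\begin{cases}0&\text{if }0<h<tn,\\1&\text{if }h=tn.\end{cases}
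\end{equation}

Let $\eps_{h,m}$ be the idempotent of $U^h(\OC/\varpi^m)$ attached to the character $u\mapsto\psi(\varpi^{-m}(u_{12}+\dots+u_{h,h+1}))$. For $h=d-1$ we write simply $\eps$, whatever $d$ and $m$ are.

\begin{lemm}\label{vectors}
Let $\gamma=\operatorname{diag}(\varpi^{hm},\dots,\varpi^m,1,\dots,1)$. The map $\eps_{h,m}\pi^{K_m}\to\pi[h]$ given by $w\mapsto[\gamma^{-1}w]$ is injective, and its image contains the classes of all vectors of $\pi^{K_m}$.
\end{lemm}

\begin{proof}
Let $P^-$ be the lower parabolic of type $(1,\dots,1,d-h)$. If $v\in\pi^{K_m}$, then $\gamma v$ is fixed by $K_m\cap P^-$. By the Iwahori decomposition its twisted average over $U^h(\OC)$ lies in $\eps_{h,m}\pi^{K_m}$, and this average maps to $[v]$.

Now let $h\geq1$ and $0\neq w\in\eps_{h,m}\pi^{K_m}$. By Fourier transform along $U^1$, $\pi$ is the module of compactly supported sections of a sheaf on $F^{d-1}$, where $(y_j)$ stands for the character $\psi(\varpi^{-m}\sum u_{1j}y_j)$. The section $w$ is supported on the set $y\equiv(1,0,\dots,0)\bmod\varpi^m$. This set is a single orbit of $K_m\cap G_{d-1}$, which fixes $w$. So the germ of $w$ at $(1,0,\dots,0)$ is non-zero. We have used only the action of the mirabolic subgroup, and the stalk is a representation of the mirabolic subgroup of $G_{d-1}$. We can therefore repeat the argument for the rows $2,\dots,h$.
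\end{proof}

In particular $\pi[h]=0$ if and only if $\eps_{h,m}\pi^{K_m}=0$ for all $m$, or for all large $m$. For $\pi$ irreducible and generic, $\eps\pi^{K_m}$ is a line when $m$ is large.

\subsection{Inertia and the rational structure}\label{s-inertia}

Let $I\subset W_F$ be the inertia group and $I'$ the kernel of $I\to\Zm_l(1)$. Fix an irreducible representation $\tau$ of $I'$, with stabilizers $I_\tau\subset W_\tau$. It has a unique extension $\tilde\tau$ to $I_\tau$ whose determinant has order prime to $l$, and $\tilde\tau$ is defined over an unramified extension of $\Zm_l$ \cite[\S2.4.4]{CHT}. Put
$$\Psi=\Hom_{I'}\bigl(\tilde\tau,R\Psi(\Om)[d-1]\bigr),\qquad g=[W_F:W_\tau]\dim\tau,\qquad Q=q^{[W_F:W_\tau I]},$$
and let $T$ be a generator of $I_\tau/I'\simeq\Zm_l$. The full nearby cycles are the sum of the $\Ind_{I_\tau}^I(\tilde\tau\otimes\Psi)$ over the $I$-orbits of $\tau$. The perverse sheaf $\Psi$ is free, and its Verdier dual is the one attached to $\tau^\vee$ \cite[\S4]{Il}.

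Rationally, $\Psi$ is the sum of the generalized eigenspaces $\Psi_\xi$ of $T$, where $\xi$ is a root of unity of $l$-power order. Let $\deg\xi$ be the size of the orbit of $\xi$ under $\xi\mapsto\xi^Q$, and put $g_\xi=g\deg\xi$. Then $\xi^{a_k}=1$ if and only if $\deg\xi\mid k$, so $\xi$ is a root of $P_k$ of multiplicity $\lfloor k/\deg\xi\rfloor$. By Clifford theory these orbits index the inertial classes of irreducible representations $\sigma_\xi$ of $W_F$ containing $\tau$, and $\dim\sigma_\xi=g_\xi$. On $\Hom_{I'}(\tilde\tau,\sigma_\xi)$, each element of the orbit is a simple eigenvalue of $T$. Let $\pi_\xi$ be the cuspidal representation corresponding to $\sigma_\xi$. If $\deg\xi=1$, then $\sigma_\xi$ has irreducible reduction, so $\pi_\xi$ has supercuspidal reduction \cite{V2}.

We use the following results of Boyer. Unramified twists are disregarded, and the contragredients in the Langlands and Jacquet--Langlands correspondences are placed so that (R1) holds.

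\begin{enumerate}[(R1)]
\item \cite[2.3.5]{B1} Let $\rho$ be the representation of $D_h^\times$ corresponding to $\St_t(\pi)$, and $\sigma$ the representation of $W_F$ corresponding to $\pi$. Let $H^i$ be the limit over $m$ of the $\overline\Qm_l$-cohomology of the geometric generic fibre of $Y_{h,m}$. Then $\Hom_{\Gamma_h}(\rho,H^{h-1-r})\simeq LT_\pi(t,r)\otimes\sigma$ for all $r$.

\item \cite[\S3.4]{B2} Let $j$ be the inclusion of $X^{\leq h}$. Recall that $\Fil_!^h$ is the saturation of the image of $j_!j^*\Psi\to\Psi$, and that $\Fil_*^{-h}$ is the largest subobject of $\Psi$ supported on $X^{>h}$. On $\Psi_\xi$ they are respectively the kernel and the image of $(T-\xi)^{\lfloor h/g_\xi\rfloor}$. Moreover the $t$-th graded piece of the filtration $\ker(T-\xi)\cap\im(T-\xi)^{t-1}$ of $\Psi_\xi$ is an intermediate extension from $X^{=tg_\xi}$.

\item \cite[2.2.5]{B1} Let $\pi$ be cuspidal on $G_n$ and $d=(t+r)n$. Let $\theta$ and $\theta'$ be irreducible representations of $\Gamma_{tn}$ and $\Gamma_d$ occurring in the transfers of $\St_t(\pi)$ and $\St_{t+r}(\pi)$. The supersingular stalk of the intermediate extension of $\LC_\theta$ to $X_{V_{tn}}$ lies in degree $-r$. In the limit over $m$ it is $\Speh_r(\pi)^{\oplus\dim\theta'}$, as a representation of the subgroup $G_{rn}^0$ of elements with unit determinant.

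\item \cite{B4} Suppose $l>2$. The stalks of $\Psi$ are torsion free. If $\theta$ is as in (R3) and $\pi$ has supercuspidal reduction, the two integral intermediate extensions of the local system given by a lattice of $\theta$ coincide, and their stalks are torsion free.
\end{enumerate}

Statement (R3) is given in \cite{B1} for the sum over all $\theta$; Frobenius permutes the summands transitively. In (R4), the equality of the two extensions means that their reduction is $j_{!*}\LC_{\bar\theta}$. We shall not use (R4) before \S\ref{s-range}.

By (R1), the stalk of $\Psi_\xi$ at the closed point of $Y_h$ vanishes unless $h=tg_\xi$. In that case $T$ acts by $\xi$ on its cohomology, and its $H^{-r}$ consists of $\dim\theta$ copies of $LT_{\pi_\xi}(t,r)$, with $\theta$ as in (R3).

Put $A_k=\Psi/\Fil_!^{kg}$ and $B_k=\Fil_*^{-kg}$. By (R2), $\Fil_!^{kg}=\ker P_k$ and $B_k$ is the saturation of $\im P_k$. This defines $\Var_k:A_k\to B_k$, whose cokernel $\TC_k$ is the torsion of the cokernel of $P_k$. Since $P_k$ reduces to $\bar N^{n_k}$,
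\begin{equation}\label{defect}
\ker\bar N^{n_k}\big/\overline{\Fil_!^{kg}}\simeq\TC_k[\lf],\qquad\bar B_k\big/\im\bar N^{n_k}\simeq\TC_k/\lf\TC_k.
\end{equation}

\subsection{Natural complexes}\label{s-natural}

\begin{defi}
A \emph{natural complex} is one obtained from $\Psi$ by a fixed finite sequence of the following operations:
\begin{itemize}
\item kernels and images of maps induced by elements of $\Om[T]$;
\item sums, intersections and quotients of subobjects, and torsion subobjects;
\item the functors $j_!j^*$ and $Rj_*j^*$, for $j$ the inclusion of a locally closed union of Newton strata.
\end{itemize}
\end{defi}

Such a recipe makes sense on the special fibre of every $X_{d,m}$ and every $Y_{h,m}$. Nearby cycles and these operations commute with regular base change; see \cite{ILO} for the formalism on excellent schemes. So near a point $y$ of height $h$, a natural complex $\FC$ is the pull-back by $\kappa_y$ of the complex with the same name on $Y_{h,m}$, shifted by $d-h$. In particular $\FC$ is lisse along the strata, and $R_V$ acts trivially on its stalks and costalks along $X_V^\circ$.

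We write
$$\FC_h^!\longrightarrow\FC_h^*\longrightarrow\FC_h^\circ$$
for the distinguished triangle formed by the costalk at $x\in Y_{h,m}$, the stalk at $x$, and the cohomology of the punctured special fibre, which we call the \emph{link}. These are complexes of $\Gamma_h\times GL_h(\OC/\varpi^m)$-modules. In the limit over $m$ their cohomology groups are smooth representations of $G_h$, whose $K_m$-invariants give back level $m$. Derivatives always refer to these limits. The complex $\FC$ vanishes on $X_d$ if and only if $\FC_h^*=0$ for all $h\leq d$. This is what allows us to change $d$.

We shall use the following principle.
\begin{quote}
(P) Let a closed unipotent subgroup of $G_d$ act trivially on $X_V$, and act on a direct system, indexed by $m$, of complexes on $X_V$ which are lisse along the strata. If its twisted coinvariants vanish on the limit stalks at the closed points of a locally closed union of strata, they vanish on the limit of the cohomology of the corresponding part of $Y_V$.
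\end{quote}
Indeed, coinvariants are filtered colimits of images of idempotents, so they commute with stalks and with cohomology.

\begin{lemm}\label{link}
The link $\FC_d^\circ$ is a successive extension of the $(j_!j^*\FC)_d^\circ$, where $j$ is the inclusion of $X^{=h}$ and $h<d$. Each cohomology group of such a term is parabolically induced from a representation $M$ of $G_h\times G_{d-h}$. Every iterated derivative which kills $\FC_h^*$ kills $M$ as a representation of $G_h$.
\end{lemm}

\begin{proof}
The stratum is the disjoint union of the $X_V^\circ$. So we take for $M$ the cohomology of $Y_{V_h}-x$ with coefficients in the extension by zero of $\FC|Y_{V_h}^\circ$. The group $R_{V_h}$ acts unipotently on $M$, hence trivially because $l\neq p$. The last assertion is (P).
\end{proof}

\begin{lemm}\label{unclean}
Let $\TC\neq0$ be a natural torsion perverse sheaf whose construction is compatible with the action of a Frobenius element of $W_\tau$. Let $h$ be minimal with $\TC_h^*\neq0$, and let $j$ be the inclusion of $X^{=h}$. For $d=2h$ and $m$ large, $j_!j^*\TC\to Rj_*j^*\TC$ is not an isomorphism.
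\end{lemm}

\begin{proof}
Call a local system $\LC$ on $X^{=h}$ \emph{clean} if $j_!\LC\to Rj_*\LC$ is an isomorphism. Both functors are exact, and they agree on Grothendieck groups. So subquotients of a clean torsion local system are clean.

Let $\LC$ be the restriction of $\TC[\lf]$ to $X_V^\circ$, with stalk $M\neq0$. Both $\LC$ and $\LC_M$ descend to a finite field. At a closed point $y$, Frobenius acts on $Y_{h,m}$, through $\kappa_y$, by a pair $(\delta,w)\in D_h^\times\times W_\tau$, where $\delta$ is given by the Frobenius of the connected part at $y$. Hence it acts on $\LC_y\simeq M$ by this pair. It acts on the stalk of $\LC_M$ by the same pair, by the definition of the Igusa tower. By Chebotarev and Brauer--Nesbitt, $\LC$ and $\LC_M$ have the same constituents.

If $j^*\TC$ were clean, $\LC_{\bar\theta}$ would therefore be clean for some irreducible $\Fm$-representation $\bar\theta$ of $\Gamma_h$. It lifts to a representation $\theta$ in characteristic zero, cf.\ \S\ref{s-division}, and $\LC_\theta$ would be clean. This contradicts (R3) with $r=t$.
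\end{proof}

\section{The Whittaker summand}\label{s-whittaker}

For a natural complex $\FC$ at level $m$, we write $\eps\FC$ for the direct summand $\eps\,\mathrm{pr}_*\FC$.

\subsection{Restriction to a divisor}

\begin{lemm}[cf.\ \cite{B3}]\label{divisor}
Let $i$ be the inclusion in the special fibre of a union of divisors $\phi(v)=0$.
\begin{enumerate}[(a)]
\item The functor $i^*$ has perverse amplitude $[-1,0]$. Over $\Fm$, the functor $i^!$ has amplitude $[0,1]$.
\item If $\FC$ is a subobject of $\Psi$ or of $\Psi/\lf^n$, then $i^*\FC$ is perverse.
\item If $\FC$ is $\Psi$ or a quotient of $\bar\Psi$, then $i^!\FC$ is perverse.
\end{enumerate}
\end{lemm}

\begin{proof}
The complementary open immersion is affine, which gives (a).

Extend scalars on $X_{d,m}$ to the integers of a finite extension of the base field, and let $j_\eta$ be the inclusion of the generic fibre. Then $Rj_{\eta*}\Fm[d]$ is perverse on the total space. Our closed subset supports a Cartier divisor of the total space. By Gabber's affine Lefschetz theorem \cite[XV]{ILO} and duality, the restriction of $Rj_{\eta*}\Fm[d]$ to it lies in perverse degrees $\geq-1$. Passing to the limit over the extensions, $i^*\bar\Psi$ lies in degrees $\geq0$, so it is perverse. By duality $i^!\bar\Psi$ is perverse. Thus $i^*\Psi$ and $i^!\Psi$ are free perverse sheaves. Finally ${}^p\mathcal H^{-1}i^*$ is left exact and ${}^p\mathcal H^1i^!$ is right exact, by (a).
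\end{proof}

\begin{lemm}\label{heredity}
Let $\FC$ be natural and let $y_0$ be a closed point of height $h$ at level $0$. The stalk of $\eps\FC$ at $y_0$ is a non-empty sum of copies of $\eps\FC_h^*[d-h]$. If $h<d$, the points $y$ above $y_0$ with $b_1\in V(y)$ do not contribute. The same holds, up to shift, for costalks and $\FC_h^!$.
\end{lemm}

\begin{proof}
We apply Mackey's formula to the $U(\OC)$-orbits above $y_0$. Each orbit contains a point $y$ such that $V=V(y)$ is spanned modulo $\varpi$ by the $b_i$, for $i$ in a subset $S$ of $\{1,\dots,d\}$.

Suppose that $i\in S$ and $i+1\notin S$ for some $i<d$. This happens if $b_1\in V$ and $h<d$. The elements $1+\varpi^{m-1}cE_{i,i+1}$ then lie in $R_V$ modulo $\varpi^m$. They act trivially on the stalk and our character is non-trivial on them, so the orbit contributes nothing.

Otherwise $V$ is a complement of $V_{d-h}$, and we may assume that it is spanned by the last $h$ basis vectors. The stabilizer of $y$ in $U(\OC/\varpi^m)$ is then the upper unipotent subgroup of $GL(V)$, and the contribution is $\eps\FC_h^*[d-h]$.
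\end{proof}

\begin{prop}\label{amplitude}
Let $\FC$ be a natural free perverse sheaf. Then $\eps\FC_d^\circ$ has Tor-amplitude in $[-1,0]$ over $\Om$. If $\FC$ is a saturated subobject of $\Psi$, then $\eps\FC_d^*$ is a free module in degree $0$. If $\FC$ is a quotient of $\Psi$, then $\eps\FC_d^!$ is a free module in degree $0$.
\end{prop}

\begin{proof}
Let $i$ be the inclusion of the $U(\OC)$-stable divisor $\phi(b_1)=0$. By Lemma \ref{heredity}, $\eps\,\mathrm{pr}_*i_*i^*\bar\FC$ is supported at the supersingular points, where its stalk is $\eps\bar\FC_d^*$. By Lemma \ref{divisor} this complex lies in degrees $[-1,0]$, and in degree $0$ if $\bar\FC\subset\bar\Psi$. Likewise $\eps\bar\FC_d^!$ lies in degrees $[0,1]$, and in degree $0$ if $\bar\FC$ is a quotient of $\bar\Psi$. The triangle gives the assertion on the link.
\end{proof}

\begin{coro}\label{tilting}
Let $j$ and $i$ be the inclusions of $X^{\leq h}$ and $X^{>h}$. Then $\eps\Fil_!^h=j_!j^*\eps\Psi$ and $\eps\Fil_*^{-h}=i_*i^!\eps\Psi$, the functors being derived.
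\end{coro}

\begin{proof}
The restriction and the corestriction of $\eps\Psi$ to each stratum are free local systems in the perverse degree. The strata are affine, so $j_!j^*$, $i_*i^*$, $i_*i^!$ and $Rj_*j^*$ send $\eps\Psi$ to free perverse sheaves.
\end{proof}

In particular, for $d>kg$ we have $\eps(A_k)_d^*=\eps\Psi_d^*$ and $\eps(B_k)_d^!=\eps\Psi_d^!$. These modules vanish unless $g\mid d$. We put
$$M_k=\eps\Psi_{kg}^*,\qquad M_k^!=\eps\Psi_{kg}^!.$$
Only finitely many heights occur in each of the arguments below. Until the last step of \S\ref{s-variation} we take $m$ so large that $\eps\St_t(\pi_\xi)^{K_m}$ is a line at all of them.

\subsection{The action of the division algebra}\label{s-division}

Fix $h=kg$ and write $\Gamma=\Gamma_h=\Gamma'\rtimes C$. Here $\Gamma'$ has pro-order prime to $l$, and $C$ is the cyclic group of Teichm\"uller elements of $l$-power order. We choose $\Pi$ normalizing the Teichm\"uller elements. The group $\Gamma$ is virtually pro-$p$ and its subgroups of finite index are open. So it acts on any finitely generated $\Om$-module through a finite discrete quotient.

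Let $\eta$ be an irreducible representation of $\Gamma'$, with stabilizer $C_\eta\subset C$. Let $\tilde\eta$ be its extension to $\Gamma'C_\eta$ with determinant trivial on $C_\eta$; it is defined over an unramified extension of $\Zm_l$. By Clifford theory, $M\mapsto M_\eta=\Hom_{\Gamma'}(\tilde\eta,M)$ identifies a block of $\Gamma$ with the category of $\Om[C_\eta]$-modules, and every block arises in this way. In particular, irreducible representations in characteristic zero have irreducible reduction, and irreducible $\Fm$-representations lift.

We need this functor on complexes $L$ of modules over the abstract group $\Gamma$. Given finitely many such complexes with finitely generated cohomology, choose $n$ such that $1+\Pi^n\OC_{D_h}$ acts trivially on $\eta$ and on their cohomology. Let $\omega\in\Om[\Gamma']$ be the average of those Teichm\"uller expansions $\sum_{i<n}[c_i]\Pi^i$ which lie in $\Gamma'$. It commutes with $C$. Inverting $\omega$ on $\tilde\eta^\vee\otimes L$ defines an exact functor $L\mapsto L_\eta$ to complexes of $\Om[C_\eta]$-modules. It preserves finite Tor-dimension and induces the previous functor on cohomology.

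\begin{lemm}\label{perfect}
For every natural $\FC$, the complex $\FC_h^\circ$ is perfect over $\Om[C]$. So are $\Psi_h^*$ and $\Psi_h^!$.
\end{lemm}

\begin{proof}
An element $c\neq1$ of $C$ multiplies each parameter $\phi(b_i)$, modulo the square of the maximal ideal, by a scalar different from $1$. Its fixed locus is therefore $x$, and $C$ acts freely on $Y_{h,m}-x$. The projection formula on the quotient shows, as in \cite[3.5]{DL}, that the cohomology complexes of the punctured special fibre and of the geometric generic fibre have finite Tor-dimension over $\Om[C]$. This deals with $\FC_h^\circ$ and $\Psi_h^*$, and the triangle deals with $\Psi_h^!$.
\end{proof}

An $\Om$-free $\Gamma$-module which is perfect over $\Om[C]$ is projective. So $M_k$ and $M_k^!$ are projective. They have the same character, because $\Var_{k-1}:M_k\to M_k^!$ is a rational isomorphism. Hence they are isomorphic.

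\begin{prop}\label{projective}
The eigenspaces $\theta_\xi$ of $T$ on $M_k\otimes\overline\Qm_l$, for $\xi^{a_k}=1$, are pairwise non-isomorphic irreducible representations of $\Gamma$. They are all the irreducible representations of one block $\eta$. The group $C_\eta$ has order $a_k$, and $(M_k)_\eta$ is free of rank one over $\Om[C_\eta]$.
\end{prop}

\begin{proof}
Let $\rho$ correspond to $\St_t(\pi_\xi)$, with $tg_\xi=h$. By (R1), at level $m$ we have $\Hom_\Gamma(\rho,\eps H^{h-1})\simeq\sigma_\xi|_I$. Both $\rho|_\Gamma$ and $\sigma_\xi|_I$ are multiplicity free. They have the same length, namely the number of unramified characters fixing $\pi_\xi$. The element $\Pi$, combined with a Frobenius element, commutes with $\eps$ and permutes transitively the spaces $\Hom_\Gamma(\theta,\eps H^{h-1})$ for $\theta\subset\rho$. These spaces are thus all non-zero, so they are exactly the irreducible components of $\sigma_\xi|_I$. Inertially inequivalent $\rho$ have disjoint restrictions to $\Gamma$. This proves the first assertion.

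Let $\zeta$ have order $a_k$, and let $\eta$ be the block of $\theta_\zeta$. We may suppose $\Om$ unramified over $\Zm_l$. The module $(M_k)_\eta$ is free over $\Om[C_\eta]$, of rank one by the first assertion. Counting eigenspaces gives $|C_\eta|\leq a_k$. On the other hand $T$ acts by an element of $\Om[C_\eta]$, so $\zeta\in\Om[\mu_{|C_\eta|}]$. This gives $a_k\leq|C_\eta|$; for $l=2$, note that the central element $-1$ lies in $C_\eta$. So the block contains all the $\theta_\xi$.
\end{proof}

After choosing generators, $\Gamma$-maps between $M_k$ and $M_k^!$ are elements of the local ring $\Om[C_\eta]$. We write $\delta_k$ for the common dimension of the $\theta_\xi$.

\subsection{The variation}\label{s-variation}

Call $r\geq2$ \emph{special} if $a_r>a_k$ for all $k<r$. The sequence $(a_k)$ is unbounded, so there are arbitrarily large special integers.

\begin{prop}\label{special}
If $r$ is special, $\Var_{r-1}:M_r\to M_r^!$ is an isomorphism.
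\end{prop}

\begin{proof}
We work at height $d=rg$. Let $\zeta$ have order $a_r$, and take $\Om=\Om_0[\zeta]$ with $\Om_0$ unramified. Let $\chi$ be the character of $C_\eta$ corresponding to $\theta_\zeta$. List the roots of $P_{r-1}$, with multiplicities, as $\xi_1,\dots,\xi_n$, where $n=n_{r-1}$. Their orders properly divide $a_r$, so each $\zeta-\xi_i$ is a uniformizer of $\Om$. If $\can:M_r^!\to M_r$ is the canonical map, then $\can\circ\Var_{r-1}=P_{r-1}$. Hence
\begin{equation}\label{valuation}
\operatorname{val}\chi(\can)+\operatorname{val}\chi(\Var_{r-1})=n.
\end{equation}
We show that the first term is at least $n$.

For a natural free perverse sheaf $\FC$, put $L(\FC)=(\eps\FC_d^\circ)_\eta$. It is perfect over $\Om[C_\eta]$. As $\Fm[C_\eta]$ is local artinian, Proposition \ref{amplitude} shows that its minimal free model lies in degrees $-1$ and $0$. Suppose that $\chi$ does not occur in its rational cohomology. Then $L(\FC)\otimes^{\mathbb L}_{\Om[C_\eta]}\chi$ is a module of finite length $\nu(\FC)$, placed in degree $0$. The number $\nu$ is additive in exact sequences. By minimality, $\nu(\FC)\geq1$ if $L(\FC)\neq0$. Also $\nu(\Psi)=\operatorname{val}\chi(\can)$.

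Let $\GC_1,\dots,\GC_n$ be the graded pieces of the saturated filtration $\ker\prod_{j\leq i}(T-\xi_j)$. Its last term is $\ker P_{r-1}$, which agrees with $\Psi$ outside the supersingular points. Rationally, $\GC_i=\ker(T-\xi)^t/\ker(T-\xi)^{t-1}$, where $\xi=\xi_i$ and $t<t':=r/\deg\xi$.

Apply (R2) and Corollary \ref{tilting}. They show that $\eps(\GC_i)_d^*$ is rationally zero. They also show that the Whittaker costalks of $\Psi_\xi$ and of the images of the powers of $T-\xi$ on it have no constituent other than $\theta_\xi$. The same then holds for the kernels, and for $\GC_i$. Since $\xi\neq\zeta$, the number $\nu(\GC_i)$ is defined.

Moreover $(T-\xi)^{t'-t}$ rationally embeds the punctual sheaf $\Psi_\xi/\ker(T-\xi)^{t'-1}$ in $\GC_i$. So $\theta_\xi$ does occur in the Whittaker costalk of $\GC_i$, and therefore in its link. As $\theta_\xi$ lies in the block $\eta$, we get $L(\GC_i)\neq0$.

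Hence $\nu(\Psi)=\sum_i\nu(\GC_i)\geq n$. By \eqref{valuation}, $\Var_{r-1}$ is a unit of $\Om[C_\eta]$.
\end{proof}

\begin{prop}\label{descent}
For every $k\geq1$, the map $\bar N^{n_k-1}$ is non-zero on $\eps\bar\Psi$ when $d=kg$, and $\Var_{k-1}:M_k\to M_k^!$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that $\bar N^{n_k-1}$ vanishes on $\eps\bar\Psi$ for $d=kg$. Choose a special $r>k$ and pass to $d=rg$. By Lemma \ref{heredity}, applied to the natural sheaf $\im\bar N^{n_k-1}$, the image of $\bar N^{n_k-1}$ on $\eps\bar\Psi$ is supported on $X^{>kg}$. By Corollary \ref{tilting}, $\bar N^{n_k-1}$ then kills $\eps\overline{\ker P_k}$.

Let $\FC=\ker((T-1)P_{r-1})$. The polynomial $(T-1)P_{r-1}/P_k$ maps $\FC$ into $\ker P_k$ and reduces to $\bar N^{n_{r-1}+1-n_k}$. So $\bar N^{n_{r-1}}$ kills $\eps\bar\FC$. But $\eps\FC$ strictly contains $\eps\ker P_{r-1}$, since $1$ is an eigenvalue of $T$ on $M_r$, and both are saturated. This contradicts \eqref{defect} and Proposition \ref{special}.

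Return to $d=kg$. There $\bar N^{n_k-1}$ factors through $\overline{\Var}_{k-1}\circ\bar N^{a_k-1}:\bar M_k\to\bar M_k^!$. This product is therefore non-zero in $\Fm[C_\eta]\simeq\Fm[z]/(z^{a_k})$. As $\bar N\in(z)$, the element $\overline{\Var}_{k-1}$ is a unit.
\end{proof}

Since $P_s$ kills $\Psi$, the first assertion for $k=s$ proves Theorem A (iv).

\begin{proof}[Proof of Theorem A (ii)]
We first prove that $\eps\TC_k=0$ for large $m$, by induction on $d$. We may assume that $d>kg$ and, by Lemma \ref{heredity}, that $\eps\TC_k$ is supported at the supersingular points. Write $A=\eps A_k$ and $B=\eps B_k$. We must show that $A_d^*\to B_d^*$ is surjective.

By Proposition \ref{amplitude} these are free modules in degree $0$, and the map is a rational isomorphism. So we may assume $d=tg$, and $t\geq k+2$ by Proposition \ref{descent}. We have $A_d^*=M_t$. The module $B_d^*$ is perfect over $\Om[C]$, because $B_d^!=M_t^!$ and $B_d^\circ$ are. It is thus projective with the character of $M_t$, and has a unique maximal submodule.

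Since $H^1A_d^!=0$, the composite
$$A_d^*\longrightarrow B_d^*\longrightarrow H^0B_d^\circ=H^0A_d^\circ$$
is surjective. Its target is non-zero. Indeed, on $\Psi_1$, statement (R2) shows that the largest punctual subobject of $A$ is the image of $(T-1)^{t-1-k}$. This maps to zero in the stalk, where $T=1$, so $\theta_1$ survives in $H^0A_d^\circ$. Consequently the image of $A_d^*$ is not contained in the radical of $B_d^*$, and the map is surjective.

By Lemma \ref{vectors}, the vanishing of $\eps(\TC_k)_h^*$ for large $m$ implies its vanishing for all $m$. Lemma \ref{heredity} concludes the proof.
\end{proof}

\section{The whole sheaf of nearby cycles}\label{s-whole}

\subsection{Derivatives of the stalks}

Fix $h\geq1$. For $d\geq h$ and $\FC$ natural, put
$$E_d^i(\FC)=\Bigl(\varinjlim_mH_x^i(Y_{V_h},\FC)\Bigr)_{U^h,\psi_{h-1}},\qquad Y_{V_h}\subset Y_{d,m}.$$
This is a cohomological functor. The group $U^h$ acts trivially on $Y_{V_h}$, so (P) applies to it. In this subsection, coinvariants are those for $(U^h,\psi_{h-1})$ unless another group is named.

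\begin{lemm}\label{Elower}
If $\FC$ is a natural subobject of $\Psi$ or of $\Psi/\lf^n$, then $E_d^i(\FC)=0$ for $i<0$.
\end{lemm}

\begin{proof}
Let $j<h$. The $j$-th row of $U$ is a subgroup acting trivially on $X_{V_j}$. Suppose that $V\supset V_j$ and $b_{j+1}\notin V$. The elements $1+b_j\otimes\alpha$, with $\alpha$ a linear form vanishing on $V$, lie in this row and in $R_V$, and $\psi_{h-1}$ is non-trivial on them. Apply (P) to this row and to the extension by zero of $\FC$ from $X_{V_j}-X_{V_{j+1}}$. It follows that restriction from $Y_{V_j}$ to $Y_{V_{j+1}}$ is an isomorphism on the coinvariants of $\varinjlim H_x^i$. So $E_d^i(\FC)$ can be computed on the divisor $Y_{V_1}$. There $\FC$ is perverse by Lemma \ref{divisor}.
\end{proof}

\begin{prop}\label{Evanish}
For $d>h$ we have $E_d^\bullet(\Psi)=0$, and hence $E_d^\bullet(\Psi/\lf^n)=0$.
\end{prop}

\begin{proof}
Write $V=V_h$ and argue by induction on $d$. Consider the corestriction of $\Psi|X_V$ to the stratum of height $h'$, with $h<h'<d$. Through $\kappa_y$, the coinvariants of its limit stalks are, up to shift, $E_{h'}^\bullet(\Psi)=0$. By (P), restriction from $Y_V-x$ to $Y_V^\circ$ is an isomorphism on coinvariants. So $E_d^\bullet(\Psi)$ is given by the coinvariants of the fibre of
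\begin{equation}\label{restriction}
\Psi_d^*\longrightarrow R\Gamma(Y_V^\circ,\Psi).
\end{equation}

At level $m$, let $j$ be the inclusion of the open set $\{V(y)\subset V\}$. It is the complement of the divisors $\phi(v)=0$ with $v\notin V$, and it contains $X_V^\circ$ as a closed subset. The map \eqref{restriction} is the stalk of the composite
$$\Psi\longrightarrow Rj_*j^*\Psi\longrightarrow Rj_*(\Psi|X_V^\circ).$$
The fibre of the first arrow is perverse by Lemma \ref{divisor}. The fibre of the second lies in perverse degrees $\leq0$, because $j$ is affine. Hence $E_d^i(\Psi)=0$ for $i>0$. By Lemma \ref{Elower}, applied to $\Psi$ and $\bar\Psi$, only $E_d^0(\Psi)$ can be non-zero, and it is torsion free.

It remains to compute a rational Euler characteristic, after taking invariants under the congruence subgroup of large level $m$ in $G_{d-h}$. The source of \eqref{restriction} contributes zero by (R1) and \eqref{primitive}. For the target, apply Lemma \ref{vectors} to $G_h$. We obtain the cohomology of $Y_V^\circ$ at level $m$, with coefficients in the summand of $\Psi|X_V^\circ$ cut out by the idempotent $\eps$ of $GL(V)$. This is a stalk, outside $X_V^\circ$, of a direct image from $X_V^\circ$. Its Euler characteristic is zero by Laumon's theorem. Thus $E_d^0(\Psi)=0$.
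\end{proof}

\begin{coro}\label{onlyg}
Let $\deg\xi=1$, and let $\KC$ be the kernel of $T-\xi$ on $\Psi$ or on $\Psi/\lf^n$. Then $(\KC_d^*)^{(h)}=0$ for all $1\leq h\leq d$ with $h\neq g$.
\end{coro}

\begin{proof}
The polynomial $T-\xi$ divides $P_1$. By Theorem A (ii), $\eps\KC$ is the kernel of $T-\xi$ on $\eps\Fil_!^g$ or on $\eps\Fil_!^g/\lf^n$. By Corollary \ref{tilting} and the exactness of extension by zero, it is an extension by zero from $X^{=g}$. With Lemmas \ref{heredity} and \ref{vectors}, this settles the case $d=h$.

For $d>h$ we argue by induction. By (P), the cohomology of $\KC$ on $Y_{V_h}-x$ has no coinvariants. So $(H^i\KC_d^*)^{(h)}=E_d^i(\KC)$. The left side vanishes for $i>0$. By Proposition \ref{Evanish}, the right side is $E_d^{i-1}$ of the image of $T-\xi$. This vanishes for $i\leq0$ by Lemma \ref{Elower}.
\end{proof}

\subsection{Inertia invariants}

The case $\xi=1$ of the next statement is Theorem A (i).

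\begin{prop}\label{strict}
If $\deg\xi=1$, the cokernel of $T-\xi$ on $\Psi$ is free. In particular $\ker\bar N$ is the reduction of $\ker(T-\xi)$.
\end{prop}

\begin{proof}
Let $\TC$ be the torsion of the cokernel. We have exact sequences
$$0\to\ker(T-\xi\,|\,\Psi)/\lf^n\to\ker(T-\xi\,|\,\Psi/\lf^n)\to\TC[\lf^n]\to0.$$
By Corollary \ref{onlyg}, the stalks of $\TC$ have no derivative of positive order other than $g$. For $d>g$, the cohomology of $\TC_d^*$ at each level $m$ is thus killed by $\eps_{g,m}$. Up to shift, the Verdier dual of $\TC$ is the analogous sheaf for $\tau^\vee$ and $\xi^{-1}$. Applying the same result to it with $\psi^{-1}$, we see that $\eps_{g,m}$ also kills the cohomology of $\TC_d^!$. Hence $\TC_d^\circ$ has no derivative of order $>g$.

Suppose that $\TC\neq0$. Let $h$ be minimal with $\TC_h^*\neq0$, and let $j$ be the inclusion of $X^{=h}$. Since $\xi^Q=\xi$, Frobenius preserves the ideal generated by $T-\xi$, so Lemma \ref{unclean} applies. Let $d>h$ be minimal such that the composite
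$$j_!j^*\TC\longrightarrow\TC\longrightarrow Rj_*j^*\TC$$
fails to be an isomorphism at some level. It is an isomorphism outside the supersingular points. So $(j_!j^*\TC)_d^\circ$ is a direct summand of $\TC_d^\circ$, and it equals $(Rj_*j^*\TC)_d^*\neq0$.

By Lemma \ref{link}, a non-zero cohomology group of this summand is induced from a representation $M$ of $G_h\times G_{d-h}$. For the first factor, $M$ has no derivative of positive order other than $g$, so its $g$-th derivative is non-zero. That derivative has in turn a non-zero derivative of some order $i\geq1$ for the second factor. By the Leibniz rule, $\TC_d^\circ$ has a non-zero derivative of order $g+i$. This is a contradiction.
\end{proof}

\subsection{The exact range}\label{s-range}

We have $a_k=a_1$ for $k<e$, and $a_e\geq la_1$. For $\deg\xi=1$ put
$$\KC_\xi^t=\ker(T-\xi)\cap B_{t-1},\qquad\PC_{\xi,t}=\KC_\xi^t/\KC_\xi^{t+1}.$$
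By (R2), $\PC_{\xi,t}$ is free and is rationally an intermediate extension from $X^{=tg}$. On each $X_V^\circ$ of that height, $(T-\xi)^{t-1}$ identifies it rationally with the top cohomology sheaf of $\Psi_\xi$. Being natural, it is there the local system $\LC_L$ attached to its stalk $L$, a $\Gamma_{tg}$-stable lattice.

Suppose $l>2$. Filter $L$ with graded pieces which are lattices in irreducible representations, and apply (R4). We find that $\bar\PC_{\xi,t}$ has no non-zero subobject or quotient supported on $X^{>tg}$, that is,
\begin{equation}\label{intermediate}
\bar\PC_{\xi,t}=\bigoplus_Vj_{!*}\LC_{\bar L}.
\end{equation}

\begin{prop}\label{good}
If $k<e$, then $\Var_k$ is an isomorphism.
\end{prop}

\begin{proof}
Here $P_k=(T^{a_1}-1)^k$, and its $a_1$ distinct roots have degree $1$. Let $\xi$ be one of them. Let $t\leq k$ and $(t-1)a_1<i\leq ta_1$. By Proposition \ref{strict}, $\bar N^{i-1}$ embeds $\ker\bar N^i/\ker\bar N^{i-1}$ in $\ker\bar N=\bar\KC_\xi^1$.

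We claim that the image lies in $\bar\KC_\xi^t$. This is clear for $t=1$. If $t\geq2$, then $e>2$, which forces $l>2$. The image lies in $\bar B_{t-1}$, so it is supported on $X^{\geq tg}$. By \eqref{intermediate}, $\bar\KC_\xi^1/\bar\KC_\xi^t$ has no non-zero subobject with such support. This proves the claim.

Use each root $\xi$ for exactly one $i$ in each interval. In the Grothendieck group at any finite level, we obtain
$$[\ker\bar N^{n_k}]\leq\sum_{t\leq k}\sum_\xi[\bar\KC_\xi^t]=[\overline{\ker P_k}].$$
The equality holds because $\KC_\xi^t$ is rationally isomorphic to $\ker(T-\xi)^t/\ker(T-\xi)^{t-1}$. Now \eqref{defect} gives $\TC_k=0$.
\end{proof}

For $\lambda\in\Nm^r$, put $P_\lambda=\prod_jP_{\lambda_j}$ and $n_\lambda=\sum_jn_{\lambda_j}$, with $P_0=1$ and $n_0=0$.

\begin{prop}\label{upper}
If $\GC$ is a natural subquotient of $\im\bar N^{n_\lambda}$, then $(\GC_{g|\lambda|}^*)^{(g\lambda)}=0$.
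\end{prop}

\begin{proof}
Call a representation $\pi$ of $G_h$ \emph{null} if $\pi^{(\mu)}=0$ whenever $|\mu|=h$ and $\mu_j\leq g\lambda_j$ for all $j$. Null representations form a Serre subcategory. The sheaf $\im\bar N^{n_\lambda}$ is a quotient of $\FC=P_\lambda\Psi$. We show by induction on $h$ that every natural subquotient $\GC$ of $\FC$ has a null stalk at height $h$.

By Lemma \ref{link}, the Leibniz rule and the induction hypothesis, $\GC_h^\circ$ is null. Modulo null representations, $\GC_h^!$ and $\GC_h^*$ therefore have the same cohomology. It is then concentrated in degree $0$, and so is exact in $\GC$. It thus suffices to show that $H^0\FC_h^!$ is null.

This module is torsion free, so we may check rationally. By (R1) and (R2), its constituents are the $\St_t(\pi_\xi)$ with $tg_\xi=h$ and $t>\sum_j\lfloor\lambda_j/\deg\xi\rfloor$. A non-zero derivative $\St_t(\pi_\xi)^{(\mu)}$ has all $\mu_j$ divisible by $g_\xi$. Together with $\mu_j\leq g\lambda_j$ and $|\mu|=h$, this contradicts the inequality on $t$.
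\end{proof}

\begin{proof}[Proof of Theorem A (iii)]
For $k\geq s$ both $A_k$ and $B_k$ vanish. The case $k<e$ is Proposition \ref{good}.

Let $e\leq k<s$, and take $\lambda=(1,\dots,1)$ with $k+1$ entries. Then $n_k\geq(k+1)a_1=n_\lambda$. If $\TC_k$ vanished at every level, we would have $\bar B_k=\im\bar N^{n_k}\subset\im\bar N^{n_\lambda}$. But the stalk of $B_k$ at height $(k+1)g$ is a lattice in a representation containing $\St_{k+1}(\pi_1)$. Its reduction has a non-zero derivative of order $g\lambda$, contradicting Proposition \ref{upper}. So $\TC_k\neq0$ for large $m$.

By \eqref{defect}, $\overline{\Fil_!^{kg}}$ is then strictly contained in $\ker\bar N^{n_k}$. By Proposition \ref{descent} it is not killed by $\bar N^{n_k-1}$. Hence it is not the kernel of a power of $\bar N$.
\end{proof}

\subsection{Jordan blocks}

Suppose $l>2$. The sheaves of the introduction are $\PC_t=\PC_{1,t}$, and $L_t=(\PC_t)_{tg}^*$. Cuspidal representations are generic \cite[III.1]{V1}, so a representation with cuspidal support of type $g\lambda$ has a non-zero derivative of order $g\lambda$, for a suitable ordering of $\lambda$. The second assertion of Theorem B is therefore a consequence of
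\begin{equation}\label{jordan}
Z_{t,i}^{(g\lambda)}=0\qquad\text{whenever }|\lambda|=t\text{ and }i\neq n_\lambda.
\end{equation}

\begin{proof}[Proof of Theorem B]
The irreducible representations of $\Gamma_{tg}$ occurring rationally in $L_t$ are the components $\theta$ of the transfer of $\St_t(\pi_1)$. They lie in distinct blocks. Indeed they are conjugate under $D_{tg}^\times$ to $\theta_1$, and by Proposition \ref{projective} the other members of the block of $\theta_1$ belong to other inertial classes. So $L_t$ is a direct sum of lattices of the $\theta$, and $\bar L_t$ is a semisimple $\Gamma_{tg}$-module.

A natural subobject of $\bar\PC_t$ thus restricts on $X_V^\circ$ to a direct summand of $\LC_{\bar L_t}$. By \eqref{intermediate}, it is the intermediate extension of this summand. Writing $Z_{t,i}=\bigoplus_\theta Z_\theta\otimes\bar\theta$, we obtain
\begin{equation}\label{pieces}
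\SC_{t,i}=\bigoplus_V\bigoplus_\theta Z_\theta\otimes j_{!*}\LC_{\bar\theta}.
\end{equation}
This proves the first assertion.

Fix $r$ and variables $x_1,\dots,x_r$. For a natural complex $\FC$ over $\Fm$ whose stalks have finite-dimensional derivatives of top order, put
$$\ch\FC=\sum_{0\neq\lambda\in\Nm^r}\frac{x^\lambda}{\delta_{|\lambda|}}\sum_n(-1)^n\dim\bigl(H^n\FC_{g|\lambda|}^*\bigr)^{(g\lambda)}.$$
This is additive in $\FC$. Put also
$$z_i=\sum_{\lambda\neq0}\frac{x^\lambda}{\delta_{|\lambda|}}\dim Z_{|\lambda|,i}^{(g\lambda)}.$$
The derivative of order $g\lambda$ of $\Speh_{|\lambda|}(\pi_1)$ is a line if all $\lambda_j\leq1$, and is zero otherwise. So \eqref{pieces}, (R3), (R4) and the Leibniz rule give
$$\sum_t\ch\SC_{t,i}=z_i\prod_j(1-x_j).$$
At height $kg$ there are $a_k$ eigenvalues $\xi$. So (R1), (R4) and \eqref{primitive} give
$$\ch\bar\Psi=\sum_{k\geq1}a_k(x_1^k+\dots+x_r^k).$$
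The kernel filtration of $\bar N$ shows that $\bar\Psi$ is a successive extension of the $\SC_{t,i}$, each taken $i$ times. Therefore
$$\sum_iiz_i=\prod_j(1-x_j)^{-1}\sum_{k\geq1}a_k(x_1^k+\dots+x_r^k)=\sum_\lambda n_\lambda x^\lambda.$$
On the other hand $\St_t(\pi_1)^{(g\lambda)}$ is a line for every $\lambda$ with $|\lambda|=t$, so $\sum_iz_i=\sum_{\lambda\neq0}x^\lambda$.

For fixed $\lambda$, the coefficients of $x^\lambda$ in the $z_i$ are thus non-negative weights of total mass $1$ and mean $n_\lambda$. By Proposition \ref{upper} they vanish for $i>n_\lambda$. They are therefore concentrated at $i=n_\lambda$, which is \eqref{jordan}.
\end{proof}

\rem take $\tau$ trivial, $d=3$ and $l$ an odd prime dividing $q+1$. In characteristic zero the monodromy has order of nilpotency $3$. Modulo $l$ it has order $2+a_2$. At the supersingular points, the generic constituent of the Steinberg representation lies in Jordan blocks of size $2+a_2$, and its one-dimensional constituent in blocks of size $3$.

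\end{document}
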